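# A short proof of the Bourgain–Demeter discrete restriction estimate for the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the essentially sharp $L^p$ bound for Laplace eigenfunctions on $\mathbb T^n$, for $n\ge4$ and $p\ge 2n/(n-3)$. Beyond textbook Fourier analysis and elementary number theory, it uses only the Loomis–Whitney inequality and the Weil–Salié bound to a prime modulus.

## 1. Introduction

Let $\lambda\ge1$ be an integer, $N=\sqrt\lambda$, $\mathcal F=\{\xi\in\mathbb Z^n:|\xi|^2=\lambda\}$ and $e(t)=e^{2\pi it}$. Throughout,
$$F(x)=\sum_{\xi\in\mathcal F}a_\xi e(\xi\cdot x),\qquad \sum_{\xi\in\mathcal F}|a_\xi|^2=1 .$$

**Theorem 1** (Bourgain–Demeter [5]). *If $n\ge4$, $\frac{2n}{n-3}\le p\le\infty$ and $\varepsilon>0$, then*
$$\|F\|_{L^p(\mathbb T^n)}\le C_{n,p,\varepsilon}\,N^{\frac{n-2}2-\frac np+\varepsilon}.$$

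### Previous results and proofs

Bourgain [3] proved this for $p>\frac{2(n+1)}{n-3}$. The best range known to me is $p\ge\frac{2(n-1)}{n-3}$, obtained by combining [5] with the $\ell^2$ decoupling theorem [6]. Pezzi [14] removed the $\varepsilon$ for $n\ge5$ and $p>\frac{2n}{n-4}$.

The known proofs of Theorem 1 have two halves.

*The geometric half* is Bourgain's estimate $\|F\|_{2n/(n-1)}\le C_\varepsilon N^\varepsilon$ from [4], or the deeper estimate of [6]. It rests on the multilinear restriction theorem of Bennett, Carbery and Tao [2], whose proof was shortened by Guth [9] and Bejenaru [1]. That theorem is fed into the Bourgain–Guth recursion [7] through subspaces of decreasing dimension.

*The arithmetic half* bounds the set where $|F|>N^{(n-1)/4+\varepsilon}$. To cover all $n\ge4$, [5] splits the kernel of the spectral projection into a two-parameter family of major arc pieces and a minor arc piece. It then quotes a bound from [3], corrects each piece, and interpolates.

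### What is new

The theorem, the two intermediate estimates and the way they are combined are known. What is new is a shorter proof of each half, given in full.

1. **No restriction, Kakeya or decoupling theorem is quoted.** Their place is taken by Lemma 2, a statement about nonnegative functions with a two-paragraph proof. Iterating Loomis–Whitney over scales is the idea of [9, 1]. Here each step is one convolution, with no tubes, wave packets or error terms. We apply the lemma to squared moduli, whose Fourier supports are also exploited in the high–low method [10].

2. **There is no recursion through subspaces and no induction on dimension.** Using significant caps as in [7], we give every cube a dimension between $0$ and $n-1$. It cannot increase strictly along $n+1$ nested cubes. Where it fails to increase, Lemma 2 applies. Broad and narrow points are thus handled together, at one exponent.

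3. **One kernel handles the large values for all $n\ge4$.** It comes from a single cut in a delta-symbol identity of the type in [8, 11, 13], which we derive from Poisson summation in the plane. No separate minor arc analysis, oscillatory integral estimates or interpolation are needed. The use of a two-piece splitting goes back to Hu and Li [12]; its version in [5] gives the theorem for $n\ge6$.

### Quoted results and notation

Put $d=n-1$ and $p_0=2n/d$. We quote two classical facts.

**(LW)** (Loomis–Whitney.) If $H_j\ge0$ is a function on $\mathbb R^n$ independent of the $j$-th coordinate, then $\int_{\mathbb R^n}\prod_j H_j^{1/d}\le\prod_j\big(\int_{\mathbb R^d}H_j\big)^{1/d}$, the products being over all $n$ coordinates.

**(W)** (Weil, Salié.) If $\ell$ is an odd prime, $\ell\nmid b$, and $\chi$ is the trivial or quadratic character modulo $\ell$, then $\big|\sum_{a=1}^{\ell-1}\chi(a)e((ba+c\bar a)/\ell)\big|\le2\sqrt\ell$ for every integer $c$. Here $a\bar a\equiv1\pmod\ell$.

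The *spectrum* of a function is the support of its Fourier transform. Fix a Schwartz function $w\ge0$ on $\mathbb R^n$ with spectrum in the unit ball and $w\ge1$ on $[0,1]^n$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $n$ and on any subscripts.

## 2. A Loomis–Whitney lemma

**Lemma 2.** *Let $v_0,\dots,v_d$ be a basis of $\mathbb R^n$, and put $\|\zeta\|=\max_j|v_j\cdot\zeta|$. Let $0<\kappa<1$, $\eta>0$, and let $m\ge0$ be an integer. Suppose that $g_0,\dots,g_d\ge0$ are integrable and that, on the spectrum of $g_j$,*
$$\|\zeta\|\le\kappa^{-m}\eta,\qquad |v_j\cdot\zeta|\le\max(\kappa\|\zeta\|,\eta).$$
*Then, with $C_0\ge1$ depending only on $n$,*
$$I(g):=\int\prod_j g_j^{1/d}\le C_0^{m+1}\,|\det(v_0,\dots,v_d)|^{-1/d}\prod_j\big(\eta\|g_j\|_1\big)^{1/d}.$$

*Proof.* By a linear change of variables, assume that $(v_j)$ is the standard basis. Suppose $h_j\ge0$ is integrable, with compact spectrum in $\{|\zeta_j|\le s\}$. Then $h_j$ is reproduced by convolution in $x_j$ with a kernel of size $O(s)$, so $h_j\lesssim s\int h_j\,dx_j$. By (LW),
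$$I(h)\lesssim s^{n/d}\prod_j\|h_j\|_1^{1/d}.\tag{1}$$
This proves the case $m=0$.

For $m\ge1$, put $s=\kappa^{1-m}\eta$ and $w_s(x)=s^nw(sx)$. For each $y$, the function $h_j(x)=g_j(x)w_s(y-x)$ has spectrum in $\{|\zeta_j|\le2s\}$, and $\|h_j\|_1=(g_j*w_s)(y)$. Apply (1) and integrate in $y$. Since $\int w_s^{n/d}=s^{n/d}\int w^{n/d}$, the powers of $s$ cancel, leaving
$$I(g)\lesssim I(g*w_s).$$
The functions $g_j*w_s$ satisfy the hypotheses with $m-1$ in place of $m$, and their integrals are $\|w\|_1\|g_j\|_1$. Induction on $m$ finishes the proof. ∎

## 3. The geometric half

Let $r$ be a power of two. An *$r$-cap* is one of the $r^d$ half-open cubes of side $2/r$ that tile $[-1,1)^d$. An *$r$-cube* is a set $Q=x_Q+[0,r)^n$ with $x_Q\in r\mathbb Z^n$.

**Proposition 3.** *For each $\varepsilon>0$ there are powers of two $64d\le r_0<\dots<r_n$ with the following property. Let $f=\sum_u f_u$ be a finite sum over points $u\in[-1,1)^d$, where $f_u$ is a Schwartz function with spectrum within $1/r_n$ of $(u,|u|^2)$. Write $f_\theta=\sum_{u\in\theta}f_u$. Then, for some $R\in\{r_1,\dots,r_n\}$,*
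$$\|f\|_{p_0}^2\le R^\varepsilon\sum_{R\text{-caps }\theta}\|f_\theta\|_{p_0}^2 .$$

*Proof.* Let $A=A(n,\varepsilon)\ge64d$ be a large constant, chosen in Step 4.

**Step 1: the dimension of a cube.** For any power of two $R\le r_n$ and any $R$-cube $Q$, put $w_Q(x)=w((x-x_Q)/R)$ and
$$M_Q=\max_\theta\sup_Q|f_\theta|,\qquad S_Q^2=R^{-n}\sum_\theta\|f_\theta w_Q\|_2^2,$$
where $\theta$ runs over the $R$-caps. The functions $f_\theta w_Q$ have spectra in boundedly overlapping balls of radius $O(1/R)$. Cauchy–Schwarz and Plancherel therefore give, for any set $\Theta$ of $R$-caps,
$$M_Q\lesssim S_Q,\qquad \Big\|\sum_{\theta\in\Theta}f_\theta w_Q\Big\|_2^2\lesssim R^nS_Q^2.\tag{2}$$
By Minkowski's inequality in $\ell^{p_0/2}$, Hölder's inequality and $\sum_Qw_Q^2\lesssim1$,
$$\Big(\sum_{R\text{-cubes }Q}R^nS_Q^{p_0}\Big)^{2/p_0}\lesssim\sum_\theta\Big(\sum_Q\int|f_\theta|^{p_0}w_Q^2\Big)^{2/p_0}\lesssim\sum_\theta\|f_\theta\|_{p_0}^2.\tag{3}$$

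Call an $R$-cap $\theta$ *heavy for $Q$* if $\sup_Q|f_\theta|\ge R^{-d}M_Q$. Let $k(Q)\in\{0,\dots,d\}$ be the least dimension of an affine subspace of $\mathbb R^d$ whose closed $A/R$-neighbourhood contains all caps heavy for $Q$.

**Claim.** *Let $r\ge A$ and $R\ge Ar$. For an $R$-cube $Q$, let $Q^*$ be the union of the $r$-cubes $J\subset Q$ with $k(J)\ge k(Q)$. Then*
$$\int_{Q^*}|f|^{p_0}\lesssim_{A,r}R^{\varepsilon/2}R^nS_Q^{p_0}.$$

The claim implies the proposition. Indeed, each point lies in nested cubes $Q_0\subset\dots\subset Q_n$ of sides $r_0,\dots,r_n$. Since $k$ takes at most $n$ values, $k(Q_{i-1})\ge k(Q_i)$ for some $i$. So the claim and (3) give
$$\|f\|_{p_0}^{p_0}\le\sum_{i=1}^nC(A,r_{i-1})\,r_i^{\varepsilon/2}\Big(\sum_{r_i\text{-caps }\theta}\|f_\theta\|_{p_0}^2\Big)^{p_0/2}.$$
It suffices to choose $r_0\ge A$, and then successively $r_i\ge Ar_{i-1}$ with $r_i^{\varepsilon/2}\ge nC(A,r_{i-1})$.

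We now prove the claim. Fix $Q$, put $k=k(Q)$, and let $V$ be a $k$-dimensional affine subspace as in the definition of $k(Q)$.

**Step 2: a pointwise bound.** For an $r$-cap $\tau$, let $G_\tau$ be the sum of $f_\theta$ over the $R$-caps $\theta\subset\tau$ that are heavy for $Q$. There are $R^d$ caps $\theta$ in all, so
$$|f_\tau-G_\tau|\le M_Q\quad\text{on }Q.\tag{4}$$
The function $|G_\tau w_Q|^2$ has spectrum in a fixed ball, so it is reproduced by convolution with a fixed Schwartz function $\psi$. Put
$$W(y)=\sup_{|z|\le nr}|\psi(y+z)|,\qquad g_\tau=|G_\tau w_Q|^2*W.$$
By this definition and (2), for every $r$-cube $J\subset Q$,
$$\sup_J|G_\tau|^2\le\inf_Jg_\tau,\qquad \|g_\tau\|_1\lesssim_rR^nS_Q^2.\tag{5}$$

Let $J\subset Q^*$ be an $r$-cube. On $J$ we have $|f|\le r^dM_J$. If $M_J\le2r^dM_Q$, then $|f|\lesssim_rS_Q$ on $J$, and all such cubes together contribute $O_r(R^nS_Q^{p_0})$.

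Assume therefore that $M_J>2r^dM_Q$. By (4), every $\tau$ heavy for $J$ satisfies $\sup_J|G_\tau|\ge\frac12r^{-d}M_J>0$. Hence
$$|f|^2\le4r^{4d}g_\tau\quad\text{on }J,\qquad\text{for every $\tau$ heavy for }J.\tag{6}$$
Since $G_\tau\ne0$, such a $\tau$ contains a cap heavy for $Q$, and so has distance at most $A/R\le1/r$ from $V$. Choose $u_\tau\in V$ such that all of $\tau$ lies within $3\sqrt d/r$ of $u_\tau$.

**Step 3: a basis.** We have $k(J)\ge k$ and $3\sqrt d\le A/2$. So the points $u_\tau$, with $\tau$ heavy for $J$, do not all lie within $A/(2r)$ of an affine subspace of dimension less than $k$.

Among these points choose $u_j=u_{\tau_j}$, $0\le j\le k$, spanning a simplex of maximal $k$-volume. (If $k=0$, choose any one.) When $k\ge1$, each vertex has distance at least $A/(2r)$ from the affine hull of the others, since otherwise it could be replaced by a more distant point.

Put $b_j=u_j-u_0$ for $1\le j\le k$, and let $b_{k+1},\dots,b_d$ be an orthonormal basis of the directions normal to $V$. As $A\le r$, each $b_j$ has distance at least $A/(2r)$ from the span of the others. The vectors of the dual basis therefore have length at most $2r/A$, and $|\det(b_1,\dots,b_d)|\ge(A/2r)^d$. Define
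$$v_j=(-2u_j,1)\quad(0\le j\le k),\qquad v_j=(b_j,0)\quad(k<j\le d).$$
Then $|v_j|\lesssim1$, and $v_j-v_0=(-2b_j,0)$ for $1\le j\le k$. Writing $\zeta=(\zeta',\zeta_n)$ and $\|\zeta\|=\max_j|v_j\cdot\zeta|$, we get $|b_j\cdot\zeta'|\le\|\zeta\|$ for all $j$. Consequently
$$|\zeta'|\lesssim\frac rA\|\zeta\|,\qquad|\det(v_0,\dots,v_d)|\ge r^{-d}.\tag{7}$$
Finally, set $\tau_j=\tau_0$ for $k<j\le d$.

**Step 4: applying Lemma 2.** Every point of the spectrum of $g_{\tau_j}$ has the form
$$\zeta=(u-\tilde u,\ |u|^2-|\tilde u|^2)+O(1/R),$$
where $u,\tilde u\in\tau_j$ lie within $A/R$ of $V$. In particular $\|\zeta\|\lesssim1$. For $j>k$ we have $|v_j\cdot\zeta|\lesssim A/R$. For $j\le k$, by (7),
$$|v_j\cdot\zeta|=\big|(u-\tilde u)\cdot(u+\tilde u-2u_j)\big|+O(1/R)\lesssim\frac{|\zeta'|}r+\frac1R\lesssim\frac{\|\zeta\|}A+\frac1R .$$
Thus, for a suitable $C_1=C_1(n)$ and any $A>C_1$, Lemma 2 applies with
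$$\kappa=C_1/A,\qquad\eta=C_1A/R,\qquad m=\lceil\log R/\log(1/\kappa)\rceil .$$
Fix $A$ so large that $\log C_0\le\frac\varepsilon2\log(1/\kappa)$. Then $C_0^{m+1}\lesssim R^{\varepsilon/2}$, and (5) and (7) give
$$\int\prod_{j=0}^dg_{\tau_j}^{1/d}\lesssim_{A,r}R^{\varepsilon/2}\big(R^{n-1}S_Q^2\big)^{n/d}=R^{\varepsilon/2}R^nS_Q^{p_0}.\tag{8}$$
By (6), $|f|^{p_0}\lesssim_r\prod_jg_{\tau_j}^{1/d}$ on $J$. The functions $g_\tau$ do not depend on $J$, and at most $r^{dn}$ tuples $(\tau_0,\dots,\tau_d)$ arise as $J$ varies. Summing (8) over the tuples that arise proves the claim. ∎

The usual rescaling of small caps now gives Bourgain's estimate [4].

**Corollary 4.** $\|F\|_{L^{p_0}(\mathbb T^n)}\lesssim_\varepsilon N^\varepsilon$.

*Proof.* Take the scales of Proposition 3 and an integer $T\ge2Nr_n$. On $\mathbb R^n$ put $F_\xi(x)=a_\xi e(\xi\cdot x)w(x/T)$. We show by induction on $|\Lambda|$ that, if $\Lambda\subset\mathcal F$ has at least two points and diameter $D\le N/r_n$, then
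$$\Big\|\sum_{\xi\in\Lambda}F_\xi\Big\|_{p_0}^2\le(r_nD^2)^\varepsilon\sum_{\xi\in\Lambda}\|F_\xi\|_{p_0}^2.\tag{9}$$

Note that $D\ge1$. Rotate so that $(0,N)\in\Lambda$, and consider the affine map
$$L(\xi',\xi_n)=\Big(\frac{\xi'}{2D},\ \frac{N(N-\xi_n)}{2D^2}\Big).$$
For $\xi\in\Lambda$ we have $2N(N-\xi_n)=|\xi'|^2+(N-\xi_n)^2\le D^2$. So $u=\xi'/(2D)$ satisfies $|u|\le\frac12$, and $L\xi$ lies within $D^2/(16N^2)\le1/(2r_n)$ of $(u,|u|^2)$. Since $L$ is $N$-Lipschitz, it maps the spectrum of $F_\xi$ to within $1/r_n$ of $(u,|u|^2)$.

An invertible affine change of frequencies multiplies all $L^{p_0}$ norms by the same factor. So Proposition 3 applies, and splits $\Lambda$ into pieces at a cost $R^\varepsilon$. Near $\Lambda$ the sphere is a graph of slope at most $1$, so each piece has diameter at most $8\sqrt d\,D/R\le D/\sqrt R$. By induction, a piece with at least two points has total cost at most $R^\varepsilon(r_nD^2/R)^\varepsilon$. A singleton has cost $R^\varepsilon\le(r_nD^2)^\varepsilon$. This proves (9).

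Partition $\mathcal F$ into $O_\varepsilon(1)$ sets of diameter at most $N/r_n$. The corollary follows from (9), because
$$\|F_\xi\|_{p_0}=|a_\xi|\,T^{n/p_0}\|w\|_{p_0},\qquad\Big\|\sum_{\xi\in\mathcal F}F_\xi\Big\|_{p_0}\ge T^{n/p_0}\|F\|_{L^{p_0}(\mathbb T^n)}.\qquad∎$$

## 4. The arithmetic half

Theorem 1 is trivial for bounded $N$, so assume from now on that $N$ is large.

**Proposition 5.** *There is an absolute constant $\delta_0\in(0,1)$ such that, for each $0<\delta\le\delta_0$, some continuous function $H$ on $\mathbb T^n$ satisfies*
$$\widehat H=1\ \text{ on }\mathcal F,\qquad|\widehat H|\lesssim_\varepsilon\delta N^{-1+\varepsilon}\ \text{ off }\mathcal F,\qquad\|H\|_\infty\lesssim_\varepsilon N^{\frac{n-1}2+\varepsilon}\delta^{-\frac{n-3}2}.$$
*For $\delta=1/N$, $\widehat H$ vanishes off $\mathcal F$. In particular $|\mathcal F|=H(0)\lesssim_\varepsilon N^{n-2+\varepsilon}$.*

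We need two facts about the Ramanujan sums $c_q(m)=\sum_{a\bmod q,\,(a,q)=1}e(am/q)$. For $q\ge1$ and $\beta\in\mathbb R$ write
$$s=s(q,\beta)=qN\,|N^{-2}-i\beta|=\sqrt{(q/N)^2+(qN\beta)^2}.$$

**Lemma 6.** *There is a fixed real function $P$ on $(0,\infty)$, with $|P(s)|\lesssim e^{-s^2/2}$, such that for all $m\in\mathbb Z$*
$$(1-P(N))\,\mathbf 1_{m=0}=\sum_{q\ge1}c_q(m)\int_{\mathbb R}P(s(q,\beta))\,e(m\beta)\,d\beta.\tag{10}$$

*Proof.* Put
$$\omega(s)=\tfrac13\big(e^{-\pi s^2/4}-4e^{-4\pi s^2}\big),\qquad P(s)=\sum_{j\in\mathbb Z\setminus\{0\}}\omega(js).$$
The bound on $P$ is clear for $s\ge1$. For $s\le1$ it follows from $\int_{\mathbb R}\omega=0$ and the Riemann sum estimate $|\sum_{j\in\mathbb Z}\omega(js)-s^{-1}\int\omega|\le\int|\omega'|$.

For real $t$, the planar lattice $\Gamma=\{(q/N,\,N(qt-a)):q,a\in\mathbb Z\}$ has covolume $1$, so its dual is its rotation by a right angle. On $\mathbb R^2$ the Fourier transform of $e^{-\pi|v|^2/4}$ is $4e^{-4\pi|v|^2}$. Poisson summation thus gives $\sum_{v\in\Gamma}\omega(|v|)=0$. As $\omega(0)=-1$, the nonzero vectors contribute $1$. Group them by lines through the origin. The line $q=0$ contributes $P(N)$, so
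$$1-P(N)=\sum_{q\ge1}\ \sum_{a\in\mathbb Z,\ (a,q)=1}P\big(s(q,t-a/q)\big).$$
Multiply by $e(mt)$ and integrate over $0\le t\le1$. ∎

For $h\in\mathbb Z^n$ define
$$\gamma_q(h)=q^{-n}\sum_{\xi\in(\mathbb Z/q\mathbb Z)^n}c_q(|\xi|^2-\lambda)\,e(h\cdot\xi/q),\qquad\sigma(q)=q^{n/2}\max_h|\gamma_q(h)|.$$

**Lemma 7.** $\sum_{q\le X}\sigma(q)/q\lesssim_\varepsilon N^\varepsilon X^{1/2+\varepsilon}$ *for all $X>0$.*

*Proof.* By the Chinese remainder theorem, $\sigma$ is multiplicative. When $(a,q)=1$, a Gauss sum $\sum_{y\bmod q}e((ay^2+by)/q)$ has modulus at most $\sqrt{2q}$. Hence $\sigma(q)\le2^{n/2}q$ for every $q$. For a prime $\ell\nmid2\lambda$, completing the square and applying (W) gives
$$\ell^{n/2}|\gamma_\ell(h)|=\Big|\sum_{a=1}^{\ell-1}\Big(\frac a\ell\Big)^n e\Big(\frac{-\lambda a-\overline{4a}\,|h|^2}\ell\Big)\Big|\le2\sqrt\ell .$$
So the Euler factors of $\sum_q\sigma(q)q^{-3/2-\varepsilon}$ are $1+O(\ell^{-1-\varepsilon})$ for $\ell\nmid2\lambda$, and $O(1)$ for $\ell\mid2\lambda$. By the divisor bound the series is $O_\varepsilon(N^\varepsilon)$, which implies the lemma. ∎

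*Proof of Proposition 5.* Split the right side of (10) as $\rho(m)+\nu(m)$, where $\rho$ comes from $s<\delta$ and $\nu$ from $s\ge\delta$.

**Fourier coefficients.** The condition $s<\delta$ forces $q\le\delta N$ and $|\beta|\le\delta/(qN)$. Therefore
$$|\rho(m)|\lesssim\frac\delta N\sum_{q\le\delta N}\frac{|c_q(m)|}q .$$
In particular $|\rho(0)|\lesssim\delta^2$, so $\nu(0)\ge\frac12$ if $\delta_0$ is small and $N$ is large. For $m\ne0$, the elementary bound $|c_q(m)|\le\sum_{b\mid(q,m)}b$ gives
$$|\nu(m)|=|\rho(m)|\lesssim\frac\delta N\sum_{b\mid m}\sum_{j\le N}\frac1j\lesssim_\varepsilon\frac\delta N|m|^\varepsilon\log N .$$
Write $m_\xi=|\xi|^2-\lambda\ge-N^2$, and define
$$H(x)=\frac1{\nu(0)}\sum_{\xi\in\mathbb Z^n}\nu(m_\xi)\,e^{-2\pi m_\xi/N^2}e(\xi\cdot x).$$
Since $|m_\xi|^\varepsilon e^{-2\pi m_\xi/N^2}\lesssim_\varepsilon N^{2\varepsilon}$, the claims about $\widehat H$ hold, after renaming $\varepsilon$. If $\delta=1/N$, then $\rho=0$, because $s\ge1/N$ always.

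**The uniform bound.** Put $z=N^{-2}-i\beta$. By absolute convergence,
$$\nu(0)H(x)=\sum_q\int_{s\ge\delta}P(s)\,\Phi_q(\beta,x)\,d\beta,\qquad\Phi_q(\beta,x)=\sum_{\xi\in\mathbb Z^n}c_q(m_\xi)e^{-2\pi zm_\xi}e(\xi\cdot x).$$
Insert $c_q(m_\xi)=\sum_{h\bmod q}\gamma_q(h)e(-h\cdot\xi/q)$ and apply Poisson summation to the Gaussian:
$$\Phi_q(\beta,x)=e^{2\pi z\lambda}(2z)^{-n/2}\sum_{h\in\mathbb Z^n}\gamma_q(h)\exp\Big(-\frac{\pi|x-h/q|^2}{2z}\Big).$$
Here $|e^{2\pi z\lambda}|=e^{2\pi}$, $|z|=s/(qN)$ and $\operatorname{Re}(1/z)=q^2/s^2$. Hence
$$|\Phi_q|\lesssim\sigma(q)\Big(\frac Ns\Big)^{n/2}\sum_he^{-\pi|qx-h|^2/(2s^2)}\lesssim\sigma(q)\Big(\frac Ns\Big)^{n/2}(1+s)^n .$$
In the range $S\le s<2S$ we have $q\le2SN$ and $|\beta|\le2S/(qN)$. By Lemma 7, this range contributes
$$\lesssim e^{-S^2/2}(1+S)^n\Big(\frac NS\Big)^{n/2}\frac SN\sum_{q\le2SN}\frac{\sigma(q)}q\lesssim_\varepsilon N^{\frac{n-1}2+2\varepsilon}S^{-\frac{n-3}2}.$$
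Sum over $S=\delta,2\delta,4\delta,\dots$. The series converges because $n\ge4$. ∎

## 5. Proof of Theorem 1

We finish with the Stein–Tomas level set argument, as in [5]. Cauchy–Schwarz and Proposition 5 give $\|F\|_\infty\le|\mathcal F|^{1/2}\lesssim_\varepsilon N^{(n-2)/2+\varepsilon}$. This is the case $p=\infty$, so let $p<\infty$.

For $\alpha>0$ put $E_\alpha=\{x\in\mathbb T^n:|F(x)|>\alpha\}$ and $\phi=\mathbf 1_{E_\alpha}F/|F|$. Then $\alpha|E_\alpha|\le\langle F,\phi\rangle$. By Cauchy–Schwarz, Parseval and Proposition 5, with $B=C_\varepsilon N^\varepsilon$,
$$\alpha^2|E_\alpha|^2\le\sum_{\xi\in\mathcal F}|\widehat\phi(\xi)|^2\le|\langle H*\phi,\phi\rangle|+\frac{B\delta}N\|\phi\|_2^2\le BN^{\frac{n-1}2}\delta^{-\frac{n-3}2}|E_\alpha|^2+\frac{B\delta}N|E_\alpha| .$$
Define $\alpha_0>0$ by $\alpha_0^2=2BN^{\frac{n-1}2}\delta_0^{-\frac{n-3}2}$. For $\alpha\ge\alpha_0$, choose $\delta\le\delta_0$ with $BN^{\frac{n-1}2}\delta^{-\frac{n-3}2}=\alpha^2/2$. Absorbing the first term on the right gives
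$$|E_\alpha|\le\frac{2B\delta}{N\alpha^2}\lesssim_\varepsilon N^{\frac2{n-3}+3\varepsilon}\alpha^{-p_1},\qquad p_1=\frac{2(n-1)}{n-3}.\tag{11}$$

Now $p>p_1>p_0$. In the formula $\|F\|_p^p=p\int_0^{\|F\|_\infty}\alpha^{p-1}|E_\alpha|\,d\alpha$, use Corollary 4 below $\alpha_0$ and (11) above it:
$$\begin{aligned}
\|F\|_p^p&\lesssim_{p,\varepsilon}\alpha_0^{p-p_0}\|F\|_{p_0}^{p_0}+N^{\frac2{n-3}+3\varepsilon}\|F\|_\infty^{p-p_1}\\
&\lesssim_{p,\varepsilon}N^{O_p(\varepsilon)}\Big(N^{\frac{(n-1)p}4-\frac n2}+N^{\frac{(n-2)p}2-n}\Big).
\end{aligned}$$
The first term in parentheses is at most the second exactly when $p\ge\frac{2n}{n-3}$. Taking $p$-th roots and renaming $\varepsilon$ proves the theorem. ∎
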